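\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{\sc Theorem}
\newtheorem*{maincor}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Topology of minimal hypersurfaces in Ricci-positive spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every product of spheres, in particular the torus of every dimension, is an embedded minimal hypersurface of a sphere with positive Ricci curvature. The same holds for the boundary of any sufficiently high-dimensional thickening of a compact connected Euclidean domain. Hence every finitely presented group is the fundamental group of such a hypersurface.
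\end{abstract}

\maketitle

\section{Introduction}

Positive Ricci curvature restricts the topology of minimal hypersurfaces, but it is not well understood how severely. By theorems of Frankel~\cite{frankel} and Lawson~\cite{lawson-unknot}, a closed embedded minimal hypersurface of a sphere with $\Ric>0$ is connected, and its fundamental group surjects onto that of either side. In $S^3$ this forces the surface to be unknotted, and there is no further restriction, since every genus occurs~\cite{lawson}. In higher dimensions, the question of which topological types occur under positive Ricci curvature was raised by Choe and Fraser~\cite[\S4]{choe-fraser}; see also the introductions of \cite{carlotto-schulz,firester-tsiamis}.

The basic test case is the torus $T^n\subset S^{n+1}$, which for the round metric goes back to Hsiang and Hsiang~\cite{hsiang-hsiang}. Carlotto and Schulz~\cite{carlotto-schulz} constructed an embedded minimal $T^3$ in the round $S^4$, and confirmed the existence of a $T^4$ in the round $S^5$ asserted in \cite{hsiang-hsiang}. To our knowledge, no example with $n\geq5$ was known for any metric on $S^{n+1}$ with $\Ric>0$, nor was it known which groups occur as fundamental groups.

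We settle both points. Call a closed embedded hypersurface of $S^{n+1}$ \emph{realizable} if it is minimal for some smooth metric on $S^{n+1}$ with $\Ric>0$. A \emph{domain} is a compact smooth submanifold of codimension zero, and corners are always rounded. A domain $W\subset\R^d$ has \emph{thickenings} $W\times D^k\subset\R^{d+k}\subset S^{d+k}$.

\begin{mainthm}
The following hold.
\begin{enumerate}[\rm (i)]
\item Every product $S^{n_1}\times\dots\times S^{n_l}$, $n_i\geq1$, of dimension $n$ is diffeomorphic to a realizable hypersurface of $S^{n+1}$. In particular, so is $T^n$ for every $n$.
\item If $W\subset\R^d$ is a connected domain, then $\partial(W\times D^k)\subset S^{d+k}$ is realizable for all sufficiently large $k$.
\end{enumerate}
\end{mainthm}

Connectedness is necessary in (ii), by Frankel's theorem. It is thus the only obstruction that survives thickening. In particular:

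\begin{maincor}
Every finitely presented group is the fundamental group of a closed embedded minimal hypersurface of a sphere with $\Ric>0$. If $M$ is a closed connected manifold, then $M\times S^k$ is diffeomorphic to such a hypersurface for all large $k$ if and only if $M$ is stably parallelizable.
\end{maincor}

Our metrics depend on the hypersurface. We do not decide whether $T^n$, $n\geq 5$, embeds minimally in the \emph{round} $S^{n+1}$, but (i) shows that no argument using only $\Ric>0$ can exclude this. Recent examples in round spheres include $S^p\times S^q\times S^1$ \cite{firester-tsiamis}, products built from isoparametric hypersurfaces \cite{lai-wei,zhang}, and circle bundles in $S^4$ \cite{wang}. Closer in spirit to this paper is the work of Maximo, Reiser and Semola~\cite{mrs}, who use surgery to construct Ricci-positive manifolds containing minimal hypersurfaces with large Betti numbers.

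Part (i) is proved by induction. After a local change of metric, doubling $\Sigma\times S^2$ into $\Sigma\times T^2$ reduces to finding a closed geodesic in a weighted strip, and a Sha--Yang surgery~\cite{sha-yang} turns the ambient manifold back into a sphere.

For (ii), we reduce to free boundary hypersurfaces in a ball with positive Bakry--\'Emery Ricci curvature, and enlarge the ball one collar at a time. Each collar adds a handle to the hypersurface. It contains a piece of a translating soliton from Ilmanen's elliptic regularization~\cite{ilmanen}, associated to a mean curvature flow that destroys a thin Lawson--Michelsohn handle~\cite{lawson-michelsohn}. The soliton is a smooth graph, so no information on the singularities of the flow is needed.

Section~\ref{sec:setup} contains the reduction to weighted manifolds and a version of Perelman's gluing theorem that preserves a minimal hypersurface. The inductive step for (i) is in Section~\ref{sec:products}. In Section~\ref{sec:handles} we attach handles, and then prove the Theorem and the Corollary.

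\section{Geometric setup}\label{sec:setup}

\subsection{Weighted manifolds}
Let $(U,g)$ have dimension $m+1$, and give it the measure $e^{-f}\vol_g$. Set $\Ric_f=\Ric+\nabla^2f$. A hypersurface with unit normal $\nu$ has second fundamental form $\II=\langle\nabla_\cdot\,\nu,\cdot\rangle$ and mean curvature $H=\tr\II$. It is \emph{$f$-minimal} if $H-\partial_\nu f=0$. Boundaries carry the outward normal unless stated otherwise, and \emph{strictly convex} means $\II>0$.

Two operations preserve the $f$-minimality of a hypersurface $\Sigma$. One is adding to $f$ a function whose gradient is tangent to $\Sigma$. The other is the conformal change
\begin{equation}\label{eq:conf}
(g,f)\longmapsto(e^{2\phi}g,\,f+m\phi),
\end{equation}
which preserves weighted areas. It replaces $\II$ by $e^\phi(\II+\partial_\nu\phi\,g)$, and adds to $\Ric_f$ the tensor
\begin{equation}\label{eq:conf-ric}
\nabla^2\phi-(m+1)\,\dd\phi^2-\dd\phi\otimes\dd f-\dd f\otimes\dd\phi
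+\big(\langle\dd\phi,\dd f\rangle+|\dd\phi|^2-\Delta\phi\big)\,g.
\end{equation}

\subsection{Symmetry reduction}
Let $q\geq2$, and consider the warped product
\begin{equation}\label{eq:warped}
\big(U\times S^q,\;g+e^{-2f/q}g_{S^q}\big).
\end{equation}
As in Hsiang--Lawson~\cite{hsiang-lawson}, $\Sigma\times S^q$ is minimal in \eqref{eq:warped} exactly when $\Sigma$ is $f$-minimal. The Ricci tensor of \eqref{eq:warped} has no mixed terms. On $TU$, and on unit vectors tangent to $S^q$, it is given respectively by
\begin{equation}\label{eq:warped-ric}
\Ric_f-\tfrac1q\,\dd f^2\qquad\text{and}\qquad(q-1)\,e^{2f/q}+\tfrac1q\big(\Delta f-|\dd f|^2\big),
\end{equation}
cf.~\cite{lott}.

\subsection{Gluing}
Without the hypersurfaces, the next statement is a form of Perelman's gluing theorem~\cite{perelman}; see \cite{reiser-tripaldi} for weighted manifolds. To retain minimality, we smooth in variables in which it is a linear condition.

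\begin{proposition}\label{prop:glue}
Let $(U_i,g_i,f_i)$, $i=1,2$, be weighted manifolds with a common compact boundary component $Y$, on which they induce the same metric $h$ and the same weight. Let $\Sigma_i\subset U_i$ be embedded $f_i$-minimal hypersurfaces that meet $Y$ orthogonally along the boundary $\Gamma$ of a domain of $Y$. Suppose that, for the unit normal $\eta$ of $Y$ pointing from $U_1$ to $U_2$,
\begin{equation}\label{eq:jump}
\II_1>\II_2\qquad\text{and}\qquad\partial_\eta f_1<\partial_\eta f_2.
\end{equation}
If both pieces have $\Ric_f>0$, then $U_1\cup_YU_2$ has a smooth weighted metric with $\Ric_f>0$, unchanged outside a given neighborhood of $Y$, for which $\Sigma=\Sigma_1\cup\Sigma_2$ is smooth and $f$-minimal. The same holds if $\Ric_f>0$ is replaced throughout by positivity of \eqref{eq:warped-ric} for a given $q$.
\end{proposition}

\begin{proof}
Extend $\eta$ to a vector field on $U_i$ tangent to $\Sigma_i$. The flows identify a neighborhood of $Y$ with $Y\times(-\rho_0,\rho_0)$, and $\Sigma$ with $\Gamma\times(-\rho_0,\rho_0)$. Since $g=h+\dd\rho^2$ along $Y$, the pair $(g,f)$ is continuous, and smooth on each side.

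Choose functions $t$ and $b\geq0$ on $Y$ such that $\Gamma=t^{-1}(0)$ is a regular level, $b=0$ near $\Gamma$, and $b>0$ at the critical points of $t$. With $\mu=\vol_h\,\dd\rho$, set
\[
\lambda=e^{-f}\,\frac{\vol_g}{\mu}\,\big(|\dd t|_g^2+b\big)^{-1/2},\qquad\Xi=\lambda\,g^{-1}.
\]
The pairs $(g,f)$ and $(\Xi,\lambda)$ determine each other pointwise and smoothly. Near $\Sigma$, the unit field $\nu=\nabla t/|\dd t|$ satisfies $\nu\otimes e^{-f}\vol_g=\Xi(\dd t)\otimes\mu$. Thus $\Sigma$ is $f$-minimal if and only if
\begin{equation}\label{eq:linear}
\dv_\mu\Xi(\dd t)=0\quad\text{along }\Sigma.
\end{equation}
This condition is linear and invariant under translations in $\rho$. As $\Xi$ is Lipschitz, it is preserved by convolution in $\rho$.

Convolve $(\Xi,\lambda)$ with $\delta^{-1}\beta(\rho/\delta)$, where $\beta$ is an even mollifier supported in $[-1,1]$ and nondecreasing on $[-1,0]$. Let $(g_\delta,f_\delta)$ be the resulting weighted metric, and abbreviate $\beta=\beta(\rho/\delta)$. At each point, the mass of the kernel on the opposite side of $Y$ is at most $\beta$. Hence $(g_\delta,f_\delta)=(g,f)+O(\delta)$, and derivatives of order at most two change by $O(\beta+\delta)$, with one exception: $\partial_\rho^2(g_\delta,f_\delta)$ also contains $\delta^{-1}\beta$ times the jump of $\partial_\rho(g,f)$ across $Y$. Only the tangential part of $\partial_\rho^2g$ enters the curvature, and the corresponding jump is $2(\II_2-\II_1)$. Therefore $\Ric_f$ changes by
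\[
\frac\beta\delta\Big(\II_1-\II_2+\big(H_1-H_2+\partial_\eta f_2-\partial_\eta f_1\big)\,\dd\rho^2\Big)+O(\beta+\delta).
\]
The same holds for the first expression in \eqref{eq:warped-ric}, while the second changes by $\frac{\beta}{q\delta}(\partial_\eta f_2-\partial_\eta f_1)+O(\beta+\delta)$. By \eqref{eq:jump}, positivity is preserved for small $\delta$.

Finally, interpolate between $(g_\delta,f_\delta)$ and $(g,f)$ with a fixed cutoff, in a region at positive distance from $Y$. This creates an error in $H-\partial_\nu f$ that is supported in that region and tends to zero in $C^\infty$ with $\delta$. We remove it by adding to $f$ a $C^2$-small function with the appropriate normal derivative along $\Sigma$.
\end{proof}

\subsection{Collars}
We call $(U,\Sigma)$ an \emph{admissible pair} if $(U,g,f)$ is diffeomorphic to a closed ball, has $\Ric_f>0$ and strictly convex boundary, and $\Sigma\subset U$ is a properly embedded $f$-minimal hypersurface orthogonal to $\partial U$. The boundary data of such a pair are very flexible.

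\begin{lemma}\label{lem:collar}
Let $(U,\Sigma)$ be admissible, inducing the metric $h_0$ and weight $f_0$ on $Y=\partial U$, and let $\Gamma=\partial\Sigma$. Let $h_1>h_0$ be a metric and $f_1$ a function on $Y$. Attaching $(Y\times[0,1],\Gamma\times[0,1])$, one obtains an admissible pair such that:
\begin{enumerate}[\rm (i)]
\item the new boundary has metric $h_1$ and, up to a constant, weight $f_1$;
\item near the new boundary there is a strictly convex function $\psi$, which is constant on the boundary, has positive outward derivative, and has gradient tangent to the hypersurface;
\item on the new boundary, $\II\geq c\,h_1$ and $\partial_\eta f\leq C$, where $c,C>0$ are uniform if $(h_1,f_1)$ ranges over a $C^\infty$-compact set of such data.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(h_\rho,f_\rho)$, $\rho\in[0,1]$, be the linear interpolation. Give $Y\times[0,1]$ the metric $N^2\dd\rho^2+h_\rho$ and the weight $f=f_\rho+e^{K\rho}-1$, where $N$ is a positive function. Then $\Gamma\times[0,1]$ is orthogonal to the levels of $\rho$, and it is $f$-minimal if and only if
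\[
\partial_\nu\log N=\partial_\nu f_\rho-H(\Gamma,h_\rho)\quad\text{along }\Gamma\times[0,1].
\]
This only prescribes a normal derivative, so we can choose such an $N$, depending continuously on $(h_1,f_1)$ and not on $K$. The levels of $\rho$ have $\II=(h_1-h_0)/2N>0$. Multiplying $N$ by a large constant, we get the first inequality in \eqref{eq:jump} at $\rho=0$.

Since $\nabla^2\rho$ is positive definite on $\ker\dd\rho$, the least eigenvalue of
\[
\nabla^2e^{K\rho}=Ke^{K\rho}\big(\nabla^2\rho+K\,\dd\rho^2\big)
\]
tends uniformly to $+\infty$ with $K$. So, for large $K$, the collar has $\Ric_f>0$ and the second inequality in \eqref{eq:jump} holds. Apply Proposition~\ref{prop:glue} at $\rho=0$, and take $\psi=e^{K\rho}$. The choices of $N$ and $K$ are uniform on compact sets of data, which gives (iii).
\end{proof}

\section{Adding factors}\label{sec:products}

In this section, we show that the class of manifolds diffeomorphic to realizable hypersurfaces is closed under products with $T^2$ and with $S^k$, $k\geq2$.

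\subsection{Parallel hypersurfaces}
We first make the hypersurfaces parallel to a minimal one have constant mean curvature. The logarithmic cutoff used for this is a standard device, see \cite{bar-hanke}.

\begin{lemma}\label{lem:isopar}
Let $\Sigma$ be a closed two-sided embedded minimal hypersurface of $(M^m,g)$, with $\Ric>0$. One can change $g$ near $\Sigma$, keeping $\Ric>0$, so that in Fermi coordinates the volume element is $e^{-\Lambda t^2/2}\,\dd t\vol_\Sigma$ for $|t|<t_*$, where $\Lambda,t_*>0$ are constants.
\end{lemma}

\begin{proof}
Write $g=\dd t^2+g_t$, with volume element $J\,\dd t\vol_\Sigma$. By minimality, $\log J=O(t^2)$. Fix $\Lambda>0$ so large that $\psi=-(\Lambda t^2/2+\log J)/(m-1)$ has $\psi_{tt}<0$ near $\Sigma$. For small $\delta>0$, take a cutoff $0\leq\chi(t)\leq1$, equal to $1$ near $0$ and supported in $|t|<\delta$, with $|t\chi'|+|t^2\chi''|\leq\delta$.

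The metric $\dd t^2+e^{2\chi\psi}g_t$ has the required volume element where $\chi=1$. The function $\chi\psi$ and its derivatives of order at most two are $O(\delta)$, except for $(\chi\psi)_{tt}=\chi\psi_{tt}+O(\delta)$. Hence the new Ricci tensor is
\[
\Ric_g-\chi\psi_{tt}\big((m-1)\,\dd t^2+g_t\big)+O(\delta),
\]
which is positive for small $\delta$.
\end{proof}

\subsection{A closed geodesic}
With this metric on $M$, consider $M\times S^2(\varepsilon)$. Let $\theta\in(-\frac\pi2,\frac\pi2)$ be the latitude on the sphere of radius $\varepsilon$, and set $y=t/\varepsilon$ and $\kappa=\Lambda\varepsilon^2$. The preimage of a curve in the $(\theta,y)$-strip is minimal if and only if the curve is a weighted geodesic for the metric $\dd\theta^2+\dd y^2$ and the density $e^{-\kappa y^2/2}\cos\theta$. In arclength, this means that
\begin{equation}\label{eq:ode}
\theta'=\cos\alpha,\qquad y'=-\sin\alpha,\qquad\alpha'=\kappa y\cos\alpha+\tan\theta\sin\alpha.
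\end{equation}
We solve \eqref{eq:ode} by shooting, in the manner of \cite{angenent,carlotto-schulz}.

\begin{lemma}\label{lem:geodesic}
If $0<\kappa\leq\frac16$, there is a simple closed weighted geodesic with $|y|\leq3$.
\end{lemma}

\begin{proof}
For $0<a\leq3$, start at $(\theta,y,\alpha)=(0,a,0)$ and stop at the first time $s_a$ at which $y=0$ or $\alpha=\frac\pi2$. Until then, $\Phi=\cos\theta\sin\alpha$ satisfies $\Phi'=\kappa y\cos\theta\cos^2\alpha$. So $\Phi$ increases, and $0<\Phi\leq\kappa a\sin\theta$ at positive times. Since $\cos\theta\geq\Phi$ and $y'\leq-\Phi$, the solution stays away from $\theta=\frac\pi2$, and $s_a$ is finite.

While $\theta\leq\frac\pi4$, we have $\sin\alpha\leq\kappa a\leq\frac12$, and thus $a-y=\int\tan\alpha\,\dd\theta\leq\kappa a\leq a/6$. Therefore the curve reaches $\theta=\frac\pi4$ before time $s_a$, and from then on
\[
\Phi\geq\int_0^{\pi/4}\kappa y\cos\theta\cos\alpha\,\dd\theta\geq\kappa\cdot\frac{5a}6\cdot\frac{\sqrt2}2\cdot\frac{\sqrt3}2\geq\frac{\kappa a}2.
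\]
For $\theta\geq\frac\pi4$ we have $\alpha'\geq-y'$, so $y(s_a)\geq\frac{5a}6-\frac\pi2$. In particular, $y(s_a)>0$ if $a=3$.

On the other hand, if $\alpha(s_a)=\frac\pi2$, then $\cos\theta(s_a)=\Phi(s_a)\leq\kappa a$, and so
\[
a\geq\int_{\pi/4}^{\theta(s_a)}\sin\alpha\,\dd\theta\geq\frac{\kappa a}2\int_{\pi/4}^{\arccos(\kappa a)}\frac{\dd\theta}{\cos\theta}.
\]
This fails for small $a$, for which we thus have $\alpha(s_a)<\frac\pi2$.

The conditions $y(s_a)>0$ and $\alpha(s_a)<\frac\pi2$ exclude each other. Both are open in $a$, because $y'<0$ and $\alpha'>0$ at $s_a$. Hence, for some $a$, neither holds. The corresponding arc is monotone in $\theta$ and $y$, and meets both axes orthogonally. Reflecting it in the axes gives the closed curve.
\end{proof}

\subsection{Returning to the sphere}
We use the surgery theorem of Sha and Yang~\cite{sha-yang} in the following form, which is a special case of \cite[Thm.~A]{reiser}. Let $M^m$, $m\geq3$, be closed with $\Ric>0$, let $D\subset M$ be isometric to a ball in a round sphere, and let $k\geq2$. For all small $\varepsilon$, the manifold
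\begin{equation}\label{eq:surgery}
\big((M\setminus\operatorname{int}D)\times S^k\big)\cup\big(S^{m-1}\times D^{k+1}\big)
\end{equation}
has a metric with $\Ric>0$ which, on the first piece and away from an arbitrarily small neighborhood of its boundary, is a constant multiple of that of $M\times S^k(\varepsilon)$.

\begin{proposition}\label{prop:factors}
If $\Sigma\subset S^m$ is realizable and $m\geq3$, then $\Sigma\times T^2$ and $\Sigma\times S^k$, $k\geq2$, are diffeomorphic to realizable hypersurfaces.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:isopar} with $M=S^m$; note that $\Sigma$ remains minimal. A metric with $\Ric>0$ can be made round near any given point by a local deformation preserving $\Ric>0$, see \cite{wraith,bar-hanke}. So we may assume that there is a round ball $D$ disjoint from the closed $t_*$-neighborhood of $\Sigma$.

The hypersurface $\Sigma\times S^k$ is minimal in $M\times S^k(\varepsilon)$. If $k=2$, $\Lambda\varepsilon^2\leq\frac16$ and $3\varepsilon<t_*$, then the preimage of the curve in Lemma~\ref{lem:geodesic} is another embedded minimal hypersurface. It is the product of $\Sigma$, that curve, and a circle of latitude, hence is diffeomorphic to $\Sigma\times T^2$. Both hypersurfaces avoid $D\times S^k$, so they stay minimal in \eqref{eq:surgery}, which is diffeomorphic to $S^{m+k}$.
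\end{proof}

\section{Adding handles}\label{sec:handles}

For a domain $W\subsetneq S^m$, let $\Sigma_W\subset D^{m+1}$ be the hypersurface with boundary $\partial W$ obtained by pushing the interior of $W$ into the ball. We call $W$ \emph{admissible} if some admissible pair is diffeomorphic to $(D^{m+1},\Sigma_W)$. This depends only on the isotopy class of $W$.

The region $A$ between $\Sigma_W$ and $W$ is a copy of $W\times[0,1]$, pinched along $\partial W$. It follows that the domain
\begin{equation}\label{eq:thick}
(W\times D^j)\cup(A\times S^{j-1})\subset\partial(D^{m+1}\times D^j)=S^{m+j}
\end{equation}
is isotopic to the thickening $W\times D^j$, and that pushing it in gives $\Sigma_W\times D^j$.

\subsection{Starting and closing up}

\begin{lemma}\label{lem:start}
For $m\geq4$ and all large $r$, a regular neighborhood of a wedge of $r$ circles in $S^m$ is admissible.
\end{lemma}

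\begin{proof}
For all large $r$, the Euclidean unit $3$-ball contains an embedded free boundary minimal surface of genus zero with $r+1$ boundary components~\cite{fpz}. Any such surface is a radial graph \cite[Cor.~4.2]{kusner-mcgrath}, so it is of the form $\Sigma_{W}$ for a domain $W\subset S^2$ with $r+1$ boundary circles. Apply \eqref{eq:conf} to the flat metric and $f=0$, with $\phi=-\delta|x|^2/2$. By \eqref{eq:conf-ric}, the result has $\Ric_f=2\delta g+O(\delta^2)$. So $W$ is admissible.

Let $(U,\Sigma)$ be a corresponding admissible pair, with a function $\psi$ as in Lemma~\ref{lem:collar}(ii). Composing $\psi$ with a convex nondecreasing function, we get a convex function $\Psi\geq0$ on $U$ that vanishes outside a collar, exceeds $1$ on $\partial U$, and has gradient tangent to $\Sigma$. Consider
\[
U'=\big\{(x,y)\in U\times\R^{m-2}:\Psi(x)+|y|^2\leq1\big\},
\]
with the product metric and the weight $f+|y|^2$. It has positive weighted Ricci curvature and smooth weakly convex boundary, which the weighted minimal hypersurface $\Sigma\times\R^{m-2}$ meets orthogonally. A small change \eqref{eq:conf} with $\partial_\eta\phi>0$ makes the boundary strictly convex. By \eqref{eq:thick}, $W\times D^{m-2}$ is admissible. It is a regular neighborhood of a wedge of $r$ circles, and all of these are isotopic if $m\geq4$.
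\end{proof}

\begin{proposition}\label{prop:close}
If $W\subset S^m$ is admissible, then $\partial(W\times D^{q+1})\subset S^{m+q+1}$ is realizable for all large $q$.
\end{proposition}

\begin{proof}
Let $(U,\Sigma)$ be a corresponding admissible pair. By Lemma~\ref{lem:collar}, we may assume that $f=0$ on $Y=\partial U$ and that $\Gamma=\partial\Sigma$ is totally geodesic for the induced metric $h$. Let $q\geq2$ be any integer with $\Ric_f>\dd f^2/q$. Fix $c>0$ with $\Ric_h+ch>0$. For small $b>0$, set
\[
r_1=\tfrac{\pi b}4,\qquad a(r)=1+c\,(r_1^2-r^2),\qquad w(r)=b\sin(r/b).
\]
Then $a^2h+\dd r^2+w^2g_{S^q}$, $0\leq r\leq r_1$, is a smooth metric on $Y\times D^{q+1}$, in which $\Gamma\times D^{q+1}$ is minimal. Its Ricci tensor has no mixed terms. On $\partial_r$, on unit vectors tangent to $S^q$, and on $TY$, it equals respectively
\[
\frac q{b^2}-m\frac{a''}a,\qquad\frac q{b^2}-m\frac{a'w'}{aw},\qquad\Ric_h-\Big(aa''+(m-1)a'^2+q\,\frac{aa'w'}w\Big)h.
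\]
The first two are positive. The third is at least $\Ric_h+(2c-4(m-1)c^2r_1^2)h$, which is positive for small $b$.

Away from $r=0$, this metric has the form \eqref{eq:warped} with weight $f_2=-q\log w$. On $U$, use the weight $f_1=f-q\log w(r_1)$. Both expressions in \eqref{eq:warped-ric} are then positive on $U$ for small $b$. At $r=r_1$, with $\eta=-\partial_r$, we have $\II_2=2cr_1h$ and $\partial_\eta f_2=q/b$. So \eqref{eq:jump} holds for small $b$, and Proposition~\ref{prop:glue} gives a metric with $\Ric>0$ on
\[
(U\times S^q)\cup(Y\times D^{q+1})=S^{m+q+1}
\]
for which $(\Sigma\times S^q)\cup(\Gamma\times D^{q+1})$ is minimal. This hypersurface is the boundary of \eqref{eq:thick}, with $j=q+1$.
\end{proof}

\subsection{Thin handles}
In this subsection and the next, $S^m$ is the unit round sphere, and \emph{mean convex} means that the boundary has $H>0$. The following is the construction of Lawson and Michelsohn~\cite{lawson-michelsohn}. We include a proof because we need the convergence of areas.

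\begin{lemma}\label{lem:thin}
Let $B\subset S^m$ be a mean convex domain, possibly empty. Let $B'\subset S^m$ be obtained by attaching to $B$ a handle of index $i\leq m-2$, with core $K$. There are mean convex domains $B_\tau\supset B$, isotopic to $B'$, that shrink to $B\cup K$ as $\tau\searrow0$, such that the area measures of $\partial B_\tau$ converge to that of $\partial B$.
\end{lemma}

\begin{proof}
If $i=0$, add a small ball. Otherwise, arrange that near $\partial B$ the disk $K$ is a union of geodesics normal to $\partial B$, and extend it slightly along them. Let $r$ be the distance to $K$, and $s$ the signed distance to $\partial B$, positive outside. We have $\nabla^2r=P/r+O(1)$, where $P$ is an orthogonal projection of rank $m-i-1\geq1$ with $P\nabla r=0$. Thus the tube $\{r=\tau\}$ has $H>0$ for small $\tau$. Near $\partial K$, we also have $\Delta s>0$, and both $\langle\nabla r,\nabla s\rangle$ and $|P\nabla s|$ are $O(r)$.

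Consider there a hypersurface $\{F=0\}$, where $F=r-R(s)$ and $R'\leq0\leq R''$. Taking the trace of $\nabla^2F=\nabla^2r-R'\nabla^2s-R''\dd s^2$ on its tangent space gives
\begin{equation}\label{eq:thin}
|\dd F|\,H\geq\frac1R-\big(1+O(R)\big)\frac{R''}{1+R'^2}+|R'|\,\Delta s-C,
\end{equation}
with constants independent of the function $R$. Fix a small $r_1>0$, let $s_1=2\sqrt{\tau(r_1-\tau)}$, and take
\[
R(s)=\tau+\frac{(s_1-s)^2}{4\tau}\quad\text{for }0\leq s\leq s_1,\qquad R(s)=\tau\quad\text{for }s\geq s_1.
\]
Then $R\leq r_1$ and $RR''/(1+R'^2)\leq\frac12$. After smoothing $R$ near $s_1$, this holds with $\frac34$ in place of $\frac12$. So \eqref{eq:thin} is positive, provided $r_1$ was chosen small, independently of $\tau$.

On $r_1/2\leq r\leq r_1$, the hypersurface is a nonnegative graph over $\partial B$ with $C^2$-norm $O(\sqrt\tau)$. It can therefore be cut off to agree with $\partial B$ near $r=r_1$, keeping $H>0$. This defines $\partial B_\tau$. It converges smoothly to $\partial B$ away from $K$, and its area in $\{r\leq\delta\}$ is $O(\delta^{m-i})+o(1)$ as $\tau\searrow0$.
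\end{proof}

By induction, a domain in $S^m$ built from handles of index at most $m-2$ is isotopic to a mean convex one.

\subsection{Translators}
We recall some facts on mean convex flow, from \cite{ilmanen,white-size} and \cite[\S\S4--5]{white-subsequent}; see also \cite{haslhofer-hershkovits} for Riemannian ambient spaces. Let $\Omega\subset S^m$ be mean convex. For each $L>0$, there is a smooth solution $u_L\geq0$ of
\begin{equation}\label{eq:translator}
\dv\frac{\nabla u_L}{\sqrt{L^{-2}+|\dd u_L|^2}}=-\frac1{\sqrt{L^{-2}+|\dd u_L|^2}}\quad\text{in }\Omega,\qquad u_L|_{\partial\Omega}=0.
\end{equation}
(As $\Ric\geq0$, the function $\operatorname{dist}(\cdot,\partial\Omega)/\min H$ is an upper barrier and $|\dd u_L|$ is maximal on $\partial\Omega$, just as in Euclidean space.) Equation \eqref{eq:translator} says that the graph $\{z=Lu_L\}\subset S^m\times\R$ is $f$-minimal for $f=Lz$. Equivalently, it translates with speed $L$ under mean curvature flow.

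As $L\to\infty$, the functions $u_L$ converge uniformly to the arrival time $u_\infty$ of the level set flow of $\partial\Omega$. The levels $\Gamma_t=u_\infty^{-1}(t)$, with multiplicity one, form a Brakke flow, and the translating graphs converge as Brakke flows to $\Gamma_t\times\R$. Thus White's local regularity theorem~\cite{white-local} applies: Gaussian density ratios close enough to $1$ give smoothness, with uniform estimates. In particular, near any regular point of the flow, $u_\infty$ is smooth, $\dd u_\infty\neq0$, and $u_L\to u_\infty$ smoothly.

\begin{lemma}\label{lem:flow}
In Lemma~\ref{lem:thin}, let $B\neq\emptyset$, and take $\Omega=B_\tau$ with $\tau$ small. There are times $0<t_0<t_1$ such that $\Gamma_{t_0}$ and $\Gamma_{t_1}$ consist of regular points, $\{u_\infty\geq t_0\}$ is isotopic to $B'$, and $\{u_\infty\geq t_1\}$ is isotopic to $B$.
\end{lemma}

\begin{proof}
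Let $\partial B(t)$, $0\leq t\leq T$, be the smooth flow of $\partial B$, and let $\Gamma^\tau_t$ be the flow of $\partial B_\tau$. If $T$ is small, the Gaussian areas of $\partial B$ at scales at most $\sqrt T$ are at most $1+\delta$, with $\delta$ as small as we wish. By convergence of measures, those of $\partial B_\tau$ at scales between $\sqrt T/2$ and $\sqrt T$ are at most $1+2\delta$ for small $\tau$. Huisken's monotonicity formula and the local regularity theorem show that $\Gamma_t^\tau$ is smooth for $t$ near $t_1=T/2$, with estimates independent of $\tau$, and that limits as $\tau\searrow0$ have multiplicity one.

Any subsequential limit of the Brakke flows $\Gamma_t^\tau$ starts at $\partial B$. By the avoidance principle it is supported in $\partial B(t)$, so $\Gamma_{t_1}^\tau$ lies in any given neighborhood of $\partial B(t_1)$ for small $\tau$. By comparison, the region $\{u_\infty\geq t_1\}$ that it bounds contains $B(t_1)$. This region is also contained in $B_\tau$, so it misses a fixed point in each component of $S^m\setminus B(t_1)$. Hence no component of $\partial B(t_1)$ is lost in the limit, $\Gamma_{t_1}^\tau$ is a small normal graph over all of $\partial B(t_1)$, and $\{u_\infty\geq t_1\}$ is isotopic to $B$.

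Fix such a $\tau$, and take $t_0\in(0,t_1)$ before the first singular time of $\Gamma_t^\tau$.
\end{proof}

\subsection{The inductive step}
We now insert a piece of a translator into an admissible pair.

\begin{proposition}\label{prop:handle}
Let $B\subset S^m$, $m\geq 2$, be a nonempty domain built from handles of index at most $m-2$, and let $B'\subset S^m$ be obtained by attaching one more such handle. If $\overline{S^m\setminus B'}$ is admissible, then so is $\overline{S^m\setminus B}$.
\end{proposition}

\begin{proof}
After an isotopy, $B$ is mean convex. Fix $\Omega,t_0,t_1$ as in Lemma~\ref{lem:flow}. All asymptotics below refer to $L\to\infty$. Let $u$ be a smooth function on $S^m$ that equals $u_L$ where $u_L\geq t_0/2$, and is less than $t_0/2$ elsewhere. Write $\hat g$ for the product metric on $S^m\times\R$, and $\Ric_{\hat g}=(m-1)g_{S^m}$.

\smallskip\noindent\emph{Step 1: Cutting the translator orthogonally.}
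Fix a cutoff $\chi$ on $S^m$, equal to $1$ near $\Gamma_{t_0}\cup\Gamma_{t_1}$ and supported where $u\to u_\infty$ smoothly and $\dd u_\infty\neq0$. Define
\[
a=\frac\chi{L^{-2}+|\dd u|^2},\qquad\sigma=z-\frac a{L^2}\,(z-Lu),\qquad Z=\{Lt_0\leq\sigma\leq Lt_1\}.
\]
The functions $a$ and $au$ converge smoothly. So $Z\cong S^m\times[0,1]$, and on $Z$ we have
\begin{equation}\label{eq:sigma}
\dd\sigma=\dd z+O(L^{-1}),\qquad\nabla^2\sigma=O(L^{-1}).
\end{equation}
On $\Sigma_Z=Z\cap\{z=Lu\}$ we have $\sigma=z$. Thus $\Sigma_Z$ is the graph of $Lu_L$ over $\{t_0\leq u_L\leq t_1\}$, and it is minimal for the weight $Lz$. It has normal $\xi=\partial_z-L\nabla u$, and $\nabla\sigma=\partial_z-aL^{-2}\xi$ along it. Hence
\begin{equation}\label{eq:tangent}
\langle\nabla\sigma,\xi\rangle=1-\chi\quad\text{along }\Sigma_Z.
\end{equation}
For large $L$, this vanishes wherever $\sigma$ is within $2$ of $Lt_0$ or $Lt_1$. In particular, $\Sigma_Z$ is orthogonal to $\partial Z$.

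\smallskip\noindent\emph{Step 2: Positive curvature and a convex top.}
By \eqref{eq:sigma}, the top $\{\sigma=Lt_1\}$ has $\II\geq-C_0L^{-1}\hat g$ for some constant $C_0>0$. Set $C_1=4C_0$ and $x=\sigma-Lt_1\leq0$. Fix a smooth function $G$ that vanishes for $x\leq-2$, with $G''$ positive and nondecreasing on $(-2,0]$ and $G''\geq C_1+1$ on $[-1,0]$. Fix also a cutoff $0\leq\zeta\leq1$, with $\zeta=0$ for $x\leq-1$ and $\zeta=1$ for $x\geq-\frac12$. Apply \eqref{eq:conf} to $(\hat g,\hat f)$, where
\[
\hat f=Lz+G(x),\qquad\phi=C_1L^{-2}E,\qquad E=\zeta(x)\,e^{Lx/2},
\]
and call the result $(g,f)$. By \eqref{eq:tangent}, $\Sigma_Z$ is $f$-minimal. On the top, the outward derivative of $\phi$ is $(2C_0+o(1))/L$, so the top is now strictly convex.

We check the curvature in three regions. On $-1\leq x\leq0$, we have
\[
\dd\hat f=L\,\dd\sigma+O(1),\quad\dd\phi=\tfrac{C_1}{2L}E\,\dd\sigma+O(L^{-2}),\quad\nabla^2\phi=\tfrac{C_1}4E\,\dd\sigma^2+O(L^{-1}).
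\]
So \eqref{eq:conf-ric} and $0\leq E\leq1$ give
\begin{align*}
\Ric_f&=\Ric_{\hat g}+G''\dd\sigma^2+C_1E\big(\tfrac14\hat g-\tfrac34\dd\sigma^2\big)+O(L^{-1})\\
&\geq\Ric_{\hat g}+\dd\sigma^2+O(L^{-1}),
\end{align*}
which is positive for large $L$. On $-2<x\leq-1$, we have
\[
\Ric_f=\Ric_{\hat g}+G''\dd\sigma^2+G'\nabla^2\sigma.
\]
Here $0\leq G'\leq G''$, and the first two terms add up to at least $c_0G''\hat g$, with $c_0>0$ independent of $L$. So $\Ric_f>0$ there too, by \eqref{eq:sigma}. On $x\leq-2$, we have $\Ric_f=\Ric_{\hat g}\geq0$, with kernel spanned by $\partial_z$.

Now add $\delta(z-Lu)^2$ to $f$. This function has vanishing gradient along $\Sigma_Z$, and on $x\leq-2$ its Hessian takes the value $2\delta$ on $\partial_z$. By compactness of $Z$, we obtain $\Ric_f>0$ everywhere for all sufficiently small $\delta=\delta(L)>0$.

\smallskip\noindent\emph{Step 3: Gluing.}
The bottom $\{\sigma=Lt_0\}$ is the graph
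\[
z=Lt_0+\frac{a\,(t_0-u)}{L\,(1-aL^{-2})},
\]
which we identify with $S^m$ by projection. Choose $\delta(L)$ to decay fast enough. Then, on the bottom, the induced metric converges smoothly to the round one, the function $f-L^2t_0$ converges smoothly, $\II\to0$, and the upward derivative of $f$ tends to $+\infty$. Moreover, $\Sigma_Z$ meets the bottom along $\{u=t_0\}$, which converges smoothly to $\Gamma_{t_0}$.

Let $(U,\Sigma)$ be an admissible pair for $\overline{S^m\setminus B'}$. By Lemma~\ref{lem:flow}, we can identify $\partial U$ with the bottom by diffeomorphisms that are isotopic to the identity, converge smoothly, and take $\overline{S^m\setminus B'}$ to $\{u\leq t_0\}$. Multiply the metric of $Z$ by a constant, independent of $L$, so that the limiting metric of the bottom is larger than that of $\partial U$.

Along a sequence $L\to\infty$, apply Lemma~\ref{lem:collar} with the metric and normalized weight of the bottom as $(h_1,f_1)$. The new boundary of $U$ has $\II\geq c\,h_1$ and $\partial_\eta f\leq C$, with $c,C$ independent of $L$. Thus \eqref{eq:jump} holds for large $L$. After matching the weights by an additive constant, Proposition~\ref{prop:glue} attaches $(Z,\Sigma_Z)$ and produces an admissible pair.

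Its hypersurface is a pushed-in copy of $\{u\leq t_0\}$, extended by a graph over $\{t_0\leq u\leq t_1\}$. It is therefore a pushed-in copy of $\{u\leq t_1\}$, and this domain is isotopic to $\overline{S^m\setminus B}$.
\end{proof}

The results stated in the Introduction now follow.

\begin{proof}[Proof of Theorem]
For (i), the case $n=1$ is trivial. Any product of spheres with $n\geq2$ is obtained from one of
\[
S^a\ \ (a\geq2),\qquad S^a\times S^1\ \ (a\geq1),\qquad T^3
\]
by taking products with copies of $T^2$ and with spheres of dimension at least $2$. These three embed minimally in round spheres: as an equator, as a Clifford hypersurface, and by \cite[Thm.~1.1]{carlotto-schulz}. So (i) follows from Proposition~\ref{prop:factors}.

For (ii), let $m=d+6$ and $V=W\times D^6\subset S^m$. Since $V$ is a regular neighborhood of a connected complex of codimension at least $6$, its boundary is connected and $B=\overline{S^m\setminus V}$ is simply connected. Thus $(B,\partial B)$ is $1$-connected. By handle trading~\cite{wall}, $B$ has a handle decomposition relative to $\partial B$ with no handles of index $0$ or $1$. Dually, $B$ is built from handles of index at most $m-2$.

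Take a handle decomposition of $V$, ordered by index, with one $0$-handle. Adding cancelling pairs of $1$- and $2$-handles, we may assume that the number of $1$-handles is large. We get domains
\[
V_0\subset V_1\subset\dots\subset V_l=V,
\]
where $V_0$ is the union of the handles of index at most $1$, and each $V_{j+1}$ arises from $V_j$ by attaching a handle of index at least $2$. Dually, $\overline{S^m\setminus V_j}$ arises from $\overline{S^m\setminus V_{j+1}}$ by attaching a handle of index at most $m-2$. So all of these complements are built from such handles.

By Lemma~\ref{lem:start}, $V_0$ is admissible. By Proposition~\ref{prop:handle} and induction, so is $V$. Proposition~\ref{prop:close} now shows that $\partial(V\times D^{q+1})=\partial(W\times D^{q+7})$ is realizable for all large $q$.
\end{proof}

\begin{proof}[Proof of Corollary]
Given a finitely presented group, embed a presentation complex in $\R^5$ and let $W$ be a regular neighborhood of it. For $k\geq3$, general position gives $\pi_1(\partial(W\times D^k))\cong\pi_1(W)$, so part (ii) of the Theorem proves the first claim.

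A closed stably parallelizable manifold $M$ embeds in some $\R^d$ with trivial normal bundle. Applying (ii) to a tubular neighborhood realizes $M\times S^k$ for all large $k$. Conversely, a closed hypersurface of a sphere is stably parallelizable, and this property passes from $M\times S^k$ to $M$.
\end{proof}

\begin{remark}
The dimension in (ii) is dictated by the inequality $\Ric_f>\dd f^2/q$ in Proposition~\ref{prop:close}, and we have no explicit bound for it in terms of $W$. In particular, we do not know whether the Frankel--Lawson conditions characterize realizable hypersurfaces of $S^{n+1}$ for a fixed $n\geq3$.
\end{remark}

\end{document}
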